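\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\sig}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\pr}{\operatorname{pr}}
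\newcommand{\td}{\operatorname{td}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Relint}{\operatorname{Relint}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Euler-Maclaurin formulae: convergence and Borel summation]{Euler-Maclaurin formulae for lattice polytopes:\\ exact range of convergence and Borel summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappell, Maxim, Sch\"urmann and Shaneson proved Euler-Maclaurin formulae with equivariant coherent sheaf coefficients for {\it simple} lattice polytopes and for polynomial multiples of $e^{\la m,z\ra}$ with $z$ {\it small}. We remove both restrictions. For every lattice polytope and every coefficient sheaf, the Euler-Maclaurin series converges on all polynomial multiples of $e^{\la m,z\ra}$ if and only if $|\la u,z\ra|<2\pi$ for the primitive vectors $u$ of the edges in the support of the sheaf. It is Borel summable on all of them if and only if $|\Im\la u,z\ra|<2\pi$ for these $u$. Beyond this range, we obtain an exact local formula by allowing finitely many explicit Fourier frequencies on each face. The formula applies to holomorphic functions of any exponential type on a tube domain, and it extends the Abel-Plana formula to all lattice polytopes. For analytic functions with no growth condition, it computes Riemann sums up to an exponentially small error. Finally, we show that in dimension at least two no formula whose operators depend only on the normal cones converges, for all polytopes, on any fixed fraction of the optimal domain.
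\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

An Euler-Maclaurin formula expresses the sum of a function over the lattice points of a polytope through integrals of its derivatives. The operators which occur have infinite order. So, unless the function is a polynomial, the formula involves an infinite series, and one has to decide when this series represents the sum. For an interval the answer is classical. The series converges on polynomial multiples of $e^{zx}$ for $|z|<2\pi$ (see \cite[Sect.2]{KSW}). For functions of exponential type less than $2\pi$ on a vertical strip, the exact result is the Abel-Plana formula. Its relation to Borel summation is treated by Hardy \cite[Ch.13]{Ha} and Costin-Garoufalidis \cite{CG}.

In higher dimensions, formulae for polynomials and for exponentials with small exponent are due to Khovanskii-Pukhlikov \cite{KP}, Cappell-Shaneson \cite{CS} and Brion-Vergne \cite{BrV}. Cappell, Maxim, Sch\"urmann and Shaneson \cite{CMSS} derived them from a single statement with coefficients in an equivariant coherent sheaf, which we now recall.

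Let $M\simeq\bZ^n$ be a lattice with dual $N$, and let $P\subset M_\bR$ be a full-dimensional lattice polytope. Let $\Sig$ be its inner normal fan, $\sig_E\in\Sig$ the cone of a face $E$, $X=X_\Sig$ the toric variety with torus $\bT$, and $D_P$ the ample divisor of $P$. For $[\cF]\in K_0^\bT(X)$ put
$$\chi_m(P,\cF):=\sum_j(-1)^j\dim H^j(X;\cO_X(D_P)\otimes\cF)_{\chi^{-m}}.$$
For $\cF=\cO_X$ this is the indicator function of $P\cap M$. Suppose that $P$ is {\it simple}, and write $\td_*^\bT([\cF])=\sum_E p_E\,[V_{\sig_E}]_\bT$ with formal power series $p_E$. By \cite[Thm.1.6]{CMSS},
\begin{equation}\label{old}
\sum_{m\in M}\chi_m(P,\cF)\,f(m)=\sum_{E\preceq P}\int_E \big(p_E(\partial)f\big)(m)\,dm
\end{equation}
for every {\it polynomial} $f$. Here and below, measures on faces are normalized by the lattice. The versions \cite[Thm.1.3, Thm.1.5]{CMSS}, which move the facets of $P$, also apply to polynomial multiples of
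$$e_z(m):=e^{\la m,z\ra}$$
for $z$ in an unspecified neighborhood of $0\in N_\bC$.

For $\cF=\cO_X$, Berline-Vergne \cite{BV1}, Garoufalidis-Pommersheim \cite{GP} and Fischer-Pommersheim \cite{FP} gave local formulae for non-simple polytopes, with meromorphic symbols regular at $z=0$. Peterson \cite{Pe} used \cite{BV1} to rewrite the sum of $e_z$ by terms which are regular at one prescribed point $z$. For smooth functions there are asymptotic expansions of Riemann sums to every finite order \cite{GS,Ta,BV2,BCGGM}. In this paper we determine exactly where the series in \eqref{old} converges and where it is Borel summable, and we find the formula which replaces \eqref{old} outside this range. {\it The polytope $P$ is not assumed to be simple.}

\subsection{A formula for functions of arbitrary exponential type}
Let $B=-B\subset M_\bR$ be a rational polytope with $0$ in its interior. Let $\|\cdot\|$ be the norm with unit ball $B$, let $\|\cdot\|_*$ be the dual norm on $N_\bR$, and put
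$$\Omega_B:=\{z\in N_\bC\mid \|\Im z\|_*<2\pi\}.$$
For a compact convex set $Q\subset M_\bR$, let $\cH_B(Q)$ be the space of functions $f$ which are holomorphic on $W+iM_\bR$ for some neighborhood $W$ of $Q$, and satisfy there
\begin{equation}\label{growth}
|f(x+iy)|\le Ce^{\theta\|y\|}\qquad\text{for some }\theta<2\pi .
\end{equation}
Every function of exponential type on such a tube belongs to $\cH_B(Q)$ once $B$ is small enough.

For a cone $\sig$, let $N_\sig:=N\cap\operatorname{Span}(\sig)$ and $N(\sig):=N/N_\sig$. Define the finite set of {\it frequencies}
\begin{equation}\label{freq}
\cA_\sig:=\{a\in N(\sig)\mid \la\ell,a\ra<1\ \text{ for all }\ell\in B\cap\sig^\perp\}.
\end{equation}
For $a\in N(\sig_E)$ the function $e^{-2\pi i\la m,a\ra}$ is well defined on $E$, since $E$ contains a lattice point.

Let $U_\sig\subset X$ be the affine chart of $\sig\in\Sig$. We call $\sig$, and the corresponding face of $P$, {\it active} if the function $m\mapsto\dim\Gamma(U_\sig;\cF)_{\chi^{-m}}$, extended additively to $K_0^\bT(X)$, is not identically zero. Let $\cE(\cF)\subset M$ be the set of primitive vectors, of both signs, parallel to the active edges. For a sheaf $\cF$, a cone $\sig$ is active exactly when the orbit closure $V_\sig$ lies in the support of $\cF$. For a class of non-zero rank, all cones are active.

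A series $\sum_{d\ge0}a_d$ is {\it Borel summable} if its Borel transform $\beta(s)=\sum a_ds^d/d!$ converges near $0$ and continues analytically along $[0,\infty)$, with $\int_0^\infty e^{-s}|\beta(s)|\,ds<\infty$. Its sum is then $\int_0^\infty e^{-s}\beta(s)\,ds$. For a germ $p$ at $0\in N_\bC$ with homogeneous components $p^{[d]}$, we denote by $(p(\partial)f)(x)$ the Borel sum of $\sum_d (p^{[d]}(\partial)f)(x)$. It is the ordinary sum if the series converges absolutely.

\begin{thm}\label{main}
Let $\Sig$ be the normal fan of a full-dimensional lattice polytope, and let $[\cF]\in K_0^\bT(X_\Sig)$. There is a polytope $K\subset M_\bR$ containing $0$, and for every $B$ there are holomorphic functions $p_{\sig,a}$ on $\Omega_B$ $(\sig\in\Sig$, $a\in\cA_\sig)$, such that
\begin{equation}\label{new}
\sum_{m\in M}\chi_m(P,\cF)\,f(m)=\sum_{E\preceq P}\ \sum_{a\in\cA_{\sig_E}}\int_E e^{-2\pi i\la m,a\ra}\,\big(p_{\sig_E,a}(\partial)f\big)(m)\,dm
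\end{equation}
for every lattice polytope $P$ with normal fan $\Sig$ and every $f\in\cH_B(P+K)$. All the Borel sums in \eqref{new} exist. Moreover:
\begin{enumerate}
\item[(a)] The symbol $p_{\sig,a}$ depends only on $B$, $\sig$, $a$ and $[\cF|_{U_\sig}]$, and it is additive in this class.
\item[(b)] If $\cE(\cF)\subset B$, then $p_{\sig,a}=0$ for $a\ne0$, and $p_{\sig,0}$ has rational Taylor coefficients. Thus \eqref{old} holds on all of $\cH_B(P+K)$.
\item[(c)] One can take $K=\{0\}$ for the sheaves $\cO_{V_\sig}$ and for the sheaves $\widehat\Omega^j_X$ of Zariski forms, in particular for $\cO_X$ and $\omega_X$.
\end{enumerate}
\end{thm}

In (a), some auxiliary choices are fixed once and for all for each cone. Given any $z\in N_\bC$, one can choose $B$ with $|\la\ell,z\ra|<2\pi$ for all $\ell\in B$. Then \eqref{new} holds for the polynomial multiples of $e_z$ with absolutely convergent series. The frequencies cannot be avoided, see Corollary \ref{needed}.

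\subsection{The exact range of the formula with constant coefficients}
Take $B\supset\cE(\cF)$, write $p_E:=p_{\sig_E,0}$, and group the terms of \eqref{old} by cohomological degree:
\begin{equation}\label{EMd}
\EM_d(f):=\sum_{E\preceq P}\int_E \big(p_E^{[d-\codim E]}(\partial)f\big)(m)\,dm .
\end{equation}
These distributions depend only on $P$ and $[\cF]$. For simple $P$ they are the homogeneous parts of each of the operators in \cite[Thm.1.3, Thm.1.5, Thm.1.6]{CMSS}, see Remark \ref{intrinsic}. We call $\sum_d\EM_d(f)$ the {\it Euler-Maclaurin series} of $f$.

\begin{thm}\label{range}
Let $P$ be a full-dimensional lattice polytope, $[\cF]\in K_0^\bT(X)$ and $z\in N_\bC$.
\begin{enumerate}
\item[(a)] The series $\sum_d\EM_d(q e_z)$ converges for every polynomial $q$ if and only if $|\la u,z\ra|<2\pi$ for all $u\in\cE(\cF)$.
\item[(b)] It is Borel summable for every polynomial $q$ if and only if $|\Im\la u,z\ra|<2\pi$ for all $u\in\cE(\cF)$.
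\end{enumerate}
In both cases the sum is $\sum_m\chi_m(P,\cF)q(m)e^{\la m,z\ra}$.
\end{thm}

For a Delzant polytope and $\cF=\cO_X$, sufficiency in (a) can be read off the Todd operator of \cite{KP}. Theorems \ref{main} and \ref{range} together show that the Euler-Maclaurin series is Borel summable on all of $\cH_B(P+K)$ {\it if and only if} $\cE(\cF)\subset B$.

\subsection{Riemann sums of analytic functions}
If the growth condition is dropped, the formula remains true with exponential accuracy.

\begin{thm}\label{riemann}
Let $\cE(\cF)\subset B$ and $\rho>0$, and let $f$ be holomorphic near $P+i\rho B$. Then $\beta_f(s):=\sum_d\EM_d(f)s^d/d!$ converges near $0$ and continues analytically along $[0,2\pi\rho]$. As $k\to\infty$ through the integers,
$$\frac1{k^n}\sum_{m\in M}\chi_m(kP,\cF)\,f\Big(\frac mk\Big)=k\int_0^{2\pi\rho}e^{-ks}\beta_f(s)\,ds+O(e^{-2\pi\rho k}).$$
\end{thm}

This applies to every function which is real analytic near $P$. For such functions on lattice polytopes, it sharpens the expansions of \cite{GS,Ta,BV2}, whose errors are powers of $1/k$. For related estimates on an interval see \cite{CG,JT}.

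\subsection{The Danilov condition}
In \cite{BV1,GP,FP} the symbol of a face depends only on its normal cone, once a scalar product or a complement map has been fixed. This is the {\it Danilov condition}. For $\cF=\cO_X$, our symbols depend in addition on $B$. One might hope for a single system of symbols which attains the range of Theorem \ref{range}(a) for all polytopes. This fails even if $2\pi$ is replaced by a smaller constant.

\begin{thm}\label{nogo}
Let $n\ge2$ and $c>0$. There is no family of germs $\mu_\sig$ at $0\in N_\bC$, indexed by the cones of $N_\bR$, with both of the following properties for every full-dimensional lattice polytope $P$:
\begin{enumerate}
\item[(i)] $\sum_{m\in P\cap M}e^{\la m,z\ra}=\sum_{E\preceq P}\mu_{\sig_E}(z)\int_Ee^{\la m,z\ra}dm$ near $z=0$;
\item[(ii)] each $\mu_{\sig_E}$ extends holomorphically to the domain where $|\la u,z\ra|<c$ for all primitive edge vectors $u$ of $P$.
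\end{enumerate}
This is so already for the dilates of unimodular parallelepipeds.
\end{thm}

The induction over faces and the cancellation of residues used below are modelled on Berline-Vergne \cite{BV1,BV2}. We run the induction on the translates $2\pi ia+N_\sig\otimes\bC$ as well as on $N_\sig\otimes\bC$, and we replace extension by orthogonal projection with an extension that creates no poles in $\Omega_B$ and preserves polynomial growth.

\section{Preliminaries}\label{prelim}

In Subsection \ref{gen} we attach a generating function to each torus orbit and compute its residues. In Subsection \ref{red} we use these residues to reduce arbitrary coefficients, in a local way, to structure sheaves of orbit closures. We follow \cite{CLS,CMSS} for toric notation. Cones in $N_\bR$ are rational, polyhedral and strongly convex. An element $m\in M$ is viewed as a linear function on $N_\bC$, and $\bZ[M]$ as the ring spanned by the functions $e^m$. Euclidean norms are denoted by $|\cdot|$.

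\subsection{Generating functions along orbits}\label{gen}
For a cone $\sig$ put $L_\sig:=N_\sig\otimes\bC$ and $M_\sig:=M/(\sig^\perp\cap M)$. Fix a splitting $M_\sig\hookrightarrow M$ for every cone. The cone $C_\sig:=\sig^\vee/\sig^\perp$ is pointed, and its faces are $C_\sig^\tau:=(\sig^\vee\cap\tau^\perp)/\sig^\perp$ for $\tau\preceq\sig$. For a facet $\gamma$ of $\sig$, let $u_\gamma\in M_\sig$ be the primitive generator of the ray $C_\sig^\gamma$. Then $L_\gamma=\{u_\gamma=0\}\subset L_\sig$.

Let $\cF$ be an equivariant coherent sheaf on $U_\sig$. The module $\Gamma(U_\sig;\cF)$ is finitely generated and $M$-graded, the piece of degree $m$ being the $\chi^{-m}$-eigenspace. The dimension $h(m)$ of this piece depends only on the class of $m$ in $M_\sig$. For $z\in L_\sig$ with $\Re z\in-\Relint(\sig)$, put
$$S_\sig(\cF)(z):=\sum_{m\in M_\sig}h(m)e^{\la m,z\ra},\qquad I_\sig^\tau(z):=\int_{C_\sig^\tau}e^{\la m,z\ra}dm .$$
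The first function is additive in $\cF$. For $\cF=\cO_{V_\tau}$ it is the generating function $S_\sig^\tau$ of the lattice points of $C_\sig^\tau$. If $\tau$ is not a face of $\sig$, we put $S_\sig^\tau=I_\sig^\tau=0$. Note that $S_\sig^\sig=I_\sig^\sig=1$.

\begin{lem}\label{res}
Let $\gamma$ run over the facets of $\sig$. Then $\prod_\gamma(1-e^{u_\gamma})\cdot S_\sig(\cF)\in\bZ[M_\sig]$, and $\prod_\gamma u_\gamma\cdot I_\sig^\tau$ is a polynomial. The resulting meromorphic functions on $L_\sig$ satisfy
\begin{equation}\label{reseq}
\big(-u_\gamma\, S_\sig(\cF)\big)\big|_{L_\gamma}=S_\gamma(\cF),\qquad \big(-u_\gamma\, I_\sig^\tau\big)\big|_{L_\gamma}=I_\gamma^\tau .
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma'$ be the part of $\Gamma(U_\sig;\cF)$ with degrees in $M_\sig\subset M$. It is finitely generated over $\bC[C_\sig\cap M_\sig]$, hence over the polynomial ring with variables $x_\gamma=\chi^{u_\gamma}$. A finite graded free resolution gives the first assertion.

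Fix $\gamma$, and write $u=u_\gamma$. The series $(1-e^u)S_\sig(\cF)$ is the Hilbert series of the cokernel of $x_\gamma$ on $\Gamma'$, minus $e^u$ times that of its kernel. Both modules are finitely generated over the ring in the remaining variables. So both series converge absolutely near any $z\in L_\gamma$ with $\Re z\in-\Relint(\gamma)$, because there $\Re\la u_{\gamma'},z\ra<0$ for all $\gamma'\ne\gamma$. In particular, both modules have only finitely many non-zero pieces along each line $m+\bZ u$. On restriction to $L_\gamma$, the coefficient of the class of $m$ in $M_\gamma=M_\sig/\bZ u$ is therefore
$$\sum_{j\in\bZ}\big(h(m+ju)-h(m+(j-1)u)\big)=\lim_{j\to+\infty}h(m+ju)=\dim\Gamma'[x_\gamma^{-1}]_m .$$
Since $U_\gamma=\{x_\gamma\ne0\}\subset U_\sig$, the restriction is $S_\gamma(\cF)$. As $-u/(1-e^u)=1$ on $L_\gamma$, this proves the first identity in \eqref{reseq}.

By approximation with Riemann sums, $I_\sig^\tau$ is the lowest homogeneous component of $S_\sig^\tau$ at the origin, of degree $\dim\tau-\dim\sig$. The assertions on $I_\sig^\tau$ follow by taking homogeneous components in those on $S_\sig^\tau$.
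\end{proof}

A cone $\sig$ is active exactly when $S_\sig(\cF)\ne0$. By \eqref{reseq}, every face of an inactive cone is inactive. Equivalently, {\it every face of an active face of $P$ is active}.

We use the following localization formulae, in which $v$ runs over vertices:
\begin{align}
\sum_m\chi_m(P,\cF)e^{\la m,z\ra}&=\sum_{v\in P}e^{\la v,z\ra}S_{\sig_v}(\cF)(z),\label{locF}\\
\sum_{m\in E\cap M}e^{\la m,z\ra}=\sum_{v\in E}e^{\la v,z\ra}S_{\sig_v}^{\sig_E}(z),&\qquad \int_Ee^{\la m,z\ra}dm=\sum_{v\in E}e^{\la v,z\ra}I_{\sig_v}^{\sig_E}(z).\label{locE}
\end{align}
The first is \cite[Thm.4.9]{CMSS}, which follows \cite{BrV} and holds on every complete toric variety, applied to $\cO_X(D_P)\otimes\cF$. The other two are Brion's formulae \cite{Br}.

\subsection{Reduction to orbit closures}\label{red}

\begin{prop}\label{disc}
For $[\cF]\in K_0^\bT(X)$ there are unique elements $\psi_\tau\in\bZ[M_\tau]\subset\bZ[M]$, $\tau\in\Sig$, with
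\begin{equation}\label{psi}
S_\sig(\cF)=\sum_{\tau\preceq\sig}\psi_\tau|_{L_\sig}\cdot S_\sig^\tau\qquad\text{for all }\sig\in\Sig .
\end{equation}
The element $\psi_\tau$ depends only on $[\cF|_{U_\tau}]$, additively, and it vanishes if $\tau$ is inactive. Moreover,
\begin{equation}\label{disceq}
\sum_m\chi_m(P,\cF)e^m=\sum_{E\preceq P}\psi_{\sig_E}\sum_{m\in E\cap M}e^m .
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\psi_\tau$ is defined for the proper faces $\tau$ of $\sig$. We must put
$$\psi_\sig:=S_\sig(\cF)-\sum_{\tau\prec\sig}\psi_\tau|_{L_\sig}\cdot S_\sig^\tau=\frac{g}{\prod_\gamma(1-e^{u_\gamma})},\qquad g\in\bZ[M_\sig].$$
By \eqref{reseq}, and by \eqref{psi} for $\gamma$, the numerator $g$ vanishes on each $L_\gamma$. So it is divisible by each $1-e^{u_\gamma}$. These are pairwise non-associate primes of the factorial ring $\bZ[M_\sig]$, whence $\psi_\sig\in\bZ[M_\sig]$. The stated properties of $\psi_\sig$ follow by induction. Formula \eqref{disceq} follows from \eqref{locF} and \eqref{locE}.
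\end{proof}

We define the polytope $K$ of Theorem \ref{main} to be the convex hull of $0$ and of all exponents occurring in the $\psi_\tau$. By \eqref{disceq}, $\chi_m(P,\cF)=0$ for $m\notin P+K$.

\begin{example}\label{forms}
For $\cF=\cO_{V_\sig}$, the only non-zero coefficient is $\psi_\sig=1$. For $\cF=\widehat\Omega^j_X$, the function $h$ on the chart $U_\sig$ equals $\binom{n-\dim\kappa}{j}$ on $\Relint(C_\sig^\kappa)$, and it vanishes outside $C_\sig$, see \cite[Prop.8.2.18]{CLS}. Inclusion-exclusion gives
$$\psi_\tau=\sum_{\kappa\preceq\tau}(-1)^{\dim\tau-\dim\kappa}\binom{n-\dim\kappa}{j}\in\bZ .$$
In both cases $K=\{0\}$.\qed
\end{example}

\section{Construction of the symbols}\label{symbols}

In Subsection \ref{crit} we translate \eqref{new} for exponentials into equations on affine subspaces of $N_\bC$. Subsection \ref{temp} contains the extension lemma, with which these equations are solved in Subsection \ref{ind}.

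\subsection{A local criterion}\label{crit}
For $a\in N(\sig)$ put $L_{\sig,a}:=2\pi ia+L_\sig$. If $\kappa\preceq\sig$, we write $b\mapsto a$ when $b\in N(\kappa)$ projects to $a$. Let $\Omega\subset N_\bC$ be open, and let $p_{\kappa,b}$ ($\kappa\in\Sig$, $b\in N(\kappa)$) be holomorphic functions on $\Omega$, all but finitely many of them zero. Define a meromorphic function on $L_{\sig,a}\cap\Omega$ by
\begin{equation}\label{defect}
\Delta_{\sig,a}(z):=S_\sig(\cF)(z-2\pi ia)-\sum_{\kappa\preceq\sig}\ \sum_{b\mapsto a}p_{\kappa,b}(z)\,I_\sig^\kappa(z-2\pi ib).
\end{equation}
The choice of lifts of $a$ and $b$ to $N$ does not matter. Indeed, $S_\sig(\cF)$ is periodic under $2\pi iN_\sig$, and $I_\sig^\kappa$ is invariant under translation by $L_\kappa$.

\begin{lem}\label{defres}
The function $\Delta_{\sig,a}$ has at most simple poles, along the hyperplanes $L_{\gamma,c}$ with $\gamma$ a facet of $\sig$ and $c\mapsto a$. On $L_{\gamma,c}\cap\Omega$ one has
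$$-\la u_\gamma,z-2\pi ic\ra\,\Delta_{\sig,a}(z)=\Delta_{\gamma,c}(z).$$
\end{lem}

\begin{proof}
Since $u_\gamma$ is primitive, the hyperplanes $\la u_\gamma,z-2\pi ia\ra\in2\pi i\bZ$ of $L_{\sig,a}$ are exactly the $L_{\gamma,c}$ with $c\mapsto a$. So the first assertion follows from Lemma \ref{res}. By periodicity and \eqref{reseq}, the first term of \eqref{defect} contributes $S_\gamma(\cF)(z-2\pi ic)$. The function $I_\sig^\kappa(z-2\pi ib)$ has a pole along $L_{\gamma,c}$ only if $\kappa\preceq\gamma$ and $b\mapsto c$. In that case it contributes $I_\gamma^\kappa(z-2\pi ib)$.
\end{proof}

\begin{prop}\label{criterion}
If all $\Delta_{\sig,a}$ vanish, then for $z\in\Omega$ and every lattice polytope $P$ with normal fan $\Sig$,
\begin{equation}\label{expo}
\sum_m\chi_m(P,\cF)e^{\la m,z\ra}=\sum_{E\preceq P}\ \sum_{b\in N(\sig_E)}p_{\sig_E,b}(z)\int_Ee^{\la m,z-2\pi ib\ra}dm .
\end{equation}
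Conversely, if \eqref{expo} holds on $\Omega$ for all positive integer dilates of one such polytope, then all $\Delta_{\sig,a}$ vanish.
\end{prop}

\begin{proof}
We have $e^{\la v,2\pi ib\ra}=1$ for every vertex $v$. By \eqref{locF} and \eqref{locE}, the difference of the two sides of \eqref{expo} for $kP$ is thus $\sum_ve^{k\la v,z\ra}\Delta_{\sig_v,0}(z)$. This proves the first claim. For the converse, the numbers $e^{\la v,z\ra}$ are distinct for generic $z$, so Vandermonde's determinant gives $\Delta_{\sig_v,0}=0$ for all $v$. Lemma \ref{defres} and descending induction on $\dim\sig$ finish the proof.
\end{proof}

\begin{cor}\label{needed}
Suppose that \eqref{expo} holds on $\Omega$ for all positive integer dilates of $P$. If $\sig$ is active and $L_{\sig,a}$ meets $\Omega$, then $p_{\kappa,b}\ne0$ for some $\kappa\preceq\sig$ and $b\mapsto a$. In particular, if only the frequency $0$ occurs, then $\Omega$ meets none of the hyperplanes $\la u,z\ra=2\pi ij$ with $u\in\cE(\cF)$ and $j\in\bZ\setminus\{0\}$.
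\end{cor}

\begin{proof}
Otherwise $\Delta_{\sig,a}=0$ would give $S_\sig(\cF)=0$.
\end{proof}

\subsection{Tempered functions}\label{temp}
A {\it flat} is a subset $L=2\pi ib+Y_\bC\subset N_\bC$, where $b\in N_\bQ$ and $Y\subset N_\bR$ is a rational subspace. Duality of norms gives
$$\min_{\eta\in b+Y}\|\eta\|_*=\max_{\ell\in B\cap Y^\perp}\la\ell,b\ra,$$
and the maximum is attained at a rational point. Consequently,
\begin{equation}\label{sep}
L\cap\Omega_B=\emptyset\iff\text{some }\ell\in B\cap M_\bQ\text{ satisfies }\la\ell,z\ra=2\pi i\text{ on }L .
\end{equation}
In particular, $L_{\sig,a}$ meets $\Omega_B$ if and only if $a\in\cA_\sig$.

\begin{df}
A meromorphic function $p$ on a flat $L=2\pi ib+Y_\bC$ is {\it tempered} if:
\begin{enumerate}
\item[(i)] its polar set is a locally finite union of flats of codimension one in $L$, with finitely many directions;
\item[(ii)] there are $C,r\ge0$ and a product $\lambda$ of non-zero linear forms on $Y$ such that $|\lambda(\Re z)\,p(z)|\le C(1+|z|)^r$ off the polar set.
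\end{enumerate}
\end{df}

Tempered functions form an algebra containing the polynomials. Let $x=\la\ell,z\ra-2\pi iq$, with $\ell$ and $q$ rational, be non-constant on $L$. Then
\begin{equation}\label{basic}
\frac1x\qquad\text{and}\qquad\frac{e^{\alpha x}}{1-e^x}\quad(0\le\alpha\le1)
\end{equation}
are tempered, since both are bounded by $1+1/|\Re x|$. Decompose $C_\sig^\tau$ into relatively open simplicial cones, and sum over their fundamental parallelepipeds. This writes $S_\sig^\tau(z-2\pi ia)$ as a finite sum of products of functions of the second kind in \eqref{basic}. Hence it is tempered on $L_{\sig,a}$. So are the functions $I_\sig^\kappa(z-2\pi ib)$ in \eqref{defect}, by Lemma \ref{res}.

\begin{lem}\label{dist}
Let $p$ be tempered on $L$, and let $\delta(z)$ be the minimum of $1$ and the distance from $z$ to the polar set. Then for some $C$ and $r$,
$$|p(z)|\le C(1+|z|)^r\delta(z)^{-r}.$$
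The restriction of $p$ to a flat $L'\subset L$ not contained in the polar set is tempered.
\end{lem}

\begin{proof}
Apply the sub-mean value inequality to $\log|p|$ on the ball of radius $\delta(z)/2$ about $z$. For a non-zero real linear form $\ell$ on $Y$, the mean of $-\log|\la\ell,\Re z'\ra|$ over this ball is at most $C-\log\delta(z)$, with $C$ independent of $z$. Together with (ii), this gives the estimate.

Condition (i) clearly passes to $L'$. Let $H$ be a polar flat with real unit normal form $\ell$. If $\ell$ is non-constant on $L'$, we use $\operatorname{dist}(z,H)\ge|\la\ell,\Re z\ra|$, and only finitely many such $\ell$ occur. The other polar flats are parallel to $L'$ and disjoint from it. By local finiteness their distances from $L'$ are bounded below. So the estimate implies (ii) on $L'$.
\end{proof}

\begin{lem}[Extension]\label{ext}
Let $L$ be a flat which meets $\Omega_B$, and let $R$ be tempered on $L$ and holomorphic on $L\cap\Omega_B$. There is a tempered function $p$ on $N_\bC$ which is holomorphic on $\Omega_B$ and equals $R$ on $L\cap\Omega_B$. If $0\in L$ and $R$ has rational Taylor coefficients at $0$, then $p$ can be chosen to have them too.
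\end{lem}

\begin{proof}
For an integer $l\ge2$ put
$$\varphi_l(x):=\frac{e^x-1}{x}\left(\frac{x/l}{e^{x/l}-1}\right)^l .$$
This function has rational Taylor coefficients, and $\varphi_l(0)=1$. It is holomorphic for $|\Im x|<2\pi l$ and vanishes at $2\pi i$, while $1/\varphi_l$ is holomorphic for $|\Im x|<2\pi$. Both $\varphi_l$ and $1/\varphi_l$ are tempered by \eqref{basic}. For $\varphi_l$, write $e^x-1=(e^{x/l})^l-1$. For $1/\varphi_l$, expand $(e^{x/l}-1)^l$ by the binomial theorem.

Let $L=2\pi ib+Y_\bC$, with $b=0$ if $0\in L$. Choose a rational linear projection $\pr_0:N_\bC\to Y_\bC$, and put $\pr(z):=2\pi ib+\pr_0(z-2\pi ib)$. Pullback by $\pr$ preserves temperedness. The open set $\pr(\Omega_B)\subset L$ has bounded imaginary part, and a flat containing $z$ also contains $i\Im z$. By local finiteness, only finitely many polar flats of $R$ meet $\pr(\Omega_B)$. List them as $H_1,\dots,H_e$, each repeated according to the order of the pole.

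Each $H_j$ misses $\Omega_B$. By \eqref{sep} there is $\ell_j\in B\cap M_\bQ$ with $\la\ell_j,z\ra=2\pi i$ on $H_j$. Choose $l$ so large that $|\Im\la\ell_j,z\ra|<2\pi l$ on $\pr(\Omega_B)$ for all $j$, and set
$$\Phi(z):=\prod_{j=1}^e\varphi_l(\la\ell_j,z\ra),\qquad p(z):=\frac{(R\,\Phi)(\pr z)}{\Phi(z)} .$$
The product $R\,\Phi|_L$ is holomorphic on $\pr(\Omega_B)$. The function $1/\Phi$ is holomorphic on $\Omega_B$, because $\ell_j\in B$. So $p$ is holomorphic on $\Omega_B$. It is tempered, it equals $R$ on $L\cap\Omega_B$, and its definition preserves rationality of Taylor coefficients.
\end{proof}

\subsection{The induction over faces}\label{ind}

\begin{prop}\label{mu}
For all cones $\tau\preceq\sig$ and all $a\in\cA_\sig$ one can choose tempered functions $\mu^\tau_{\sig,a}$ on $N_\bC$, holomorphic on $\Omega_B$, so that
\begin{equation}\label{mueq}
S_\sig^\tau(z-2\pi ia)=\sum_{\tau\preceq\kappa\preceq\sig}\ \sum_{b\in\cA_\kappa,\ b\mapsto a}\mu^\tau_{\kappa,b}(z)\,I_\sig^\kappa(z-2\pi ib)\qquad\text{on }L_{\sig,a}\cap\Omega_B .
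\end{equation}
If $\cA_\kappa=\{0\}$ for all $\tau\preceq\kappa\preceq\sig$, then $\mu^\tau_{\sig,0}$ has rational Taylor coefficients.
\end{prop}

\begin{proof}
Put $\mu^\tau_{\tau,a}:=1$, and use induction on $\dim\sig-\dim\tau$. Let $R$ be the left side of \eqref{mueq} minus the terms on the right with $\kappa\ne\sig$. It is tempered on $L_{\sig,a}$ by Lemma \ref{dist}.

Apply Lemma \ref{defres} to the fan of faces of $\sig$ and to $\cF=\cO_{V_\tau}$. Take $p_{\kappa,b}=\mu^\tau_{\kappa,b}$ for $\tau\preceq\kappa\prec\sig$ and $b\in\cA_\kappa$, and $p_{\kappa,b}=0$ otherwise. Then $R=\Delta_{\sig,a}$, and its residues in $\Omega_B$ are given by the functions $\Delta_{\gamma,c}$ with $c\in\cA_\gamma$. These vanish by induction if $\tau\preceq\gamma$, and trivially otherwise. So $R$ is holomorphic on $L_{\sig,a}\cap\Omega_B$.

Let $\mu^\tau_{\sig,a}$ be an extension of $R$ given by Lemma \ref{ext}. This gives \eqref{mueq}. Under the last hypothesis, $\prod_\gamma u_\gamma\cdot R$ has rational Taylor coefficients by induction. Hence so does $R$, and we choose a rational extension.
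\end{proof}

With $\psi_\tau$ as in Proposition \ref{disc}, we now define
\begin{equation}\label{pdef}
p_{\sig,a}:=\sum_{\tau\preceq\sig}\psi_\tau\cdot\mu^\tau_{\sig,a}\qquad(a\in\cA_\sig),
\end{equation}
and $p_{\sig,a}:=0$ for $a\notin\cA_\sig$. The $\psi_\tau$ are periodic under $2\pi iN$. So \eqref{psi} and \eqref{mueq} show that all $\Delta_{\sig,a}$ vanish. By Proposition \ref{criterion}, {\it formula \eqref{expo} holds on $\Omega_B$ with the symbols \eqref{pdef}}.

\section{Euler-Maclaurin formulae via Borel summation}\label{borel}

In Subsection \ref{bt} we show that the operators with symbols \eqref{pdef} act continuously on functions satisfying \eqref{growth}. In Subsection \ref{pf} we pass from exponentials to all such functions.

\subsection{Borel transforms of tempered symbols}\label{bt}

\begin{lem}\label{pw}
Let $\mu$ be tempered on $N_\bC$ and holomorphic on $\Omega_B$. Then the entire function $\widehat\mu:=\sum_d\mu^{[d]}/d!$ satisfies
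\begin{equation}\label{pweq}
|\widehat\mu(z)|\le C(1+|z|)^r\,e^{\|\Im z\|_*/2\pi}.
\end{equation}
There is a distribution $\nu$ on $M_\bR$, supported in $\frac1{2\pi}B$, with $\widehat\mu(z)=\nu_y(e^{i\la y,z\ra})$.
\end{lem}

\begin{proof}
By \eqref{sep}, each polar flat of $\mu$ has the form $\{\ell=2\pi i\}$ with $\ell\in B$. Fix $z$. The function $w\mapsto\mu(z/w)$ is then holomorphic on the complement, in the Riemann sphere, of the compact convex set
$$Z:=\{\la\ell,z\ra/2\pi i\mid\ell\in B\},$$
which contains $0$. Let $\Gamma$ be the curve of points at distance $1$ from $Z$. Expansion at $w=\infty$ gives
$$\widehat\mu(z)=\frac1{2\pi i}\int_\Gamma e^w\mu(z/w)\frac{dw}w .$$
The length of $\Gamma$ is $O(1+|z|)$. On $\Gamma$ we have $1\le|w|\le C(1+|z|)$ and $\Re w\le\|\Im z\|_*/2\pi+1$. Also $|\la\ell,z/w\ra-2\pi i|\ge2\pi/|w|$ for all $\ell\in B$, so that $\delta(z/w)^{-1}\le C(1+|z|)$. Now \eqref{pweq} follows from Lemma \ref{dist}. By the Paley-Wiener-Schwartz theorem \cite[Thm.7.3.1]{H1}, an entire function with the bound \eqref{pweq} is the Fourier transform of a distribution supported in $\frac1{2\pi}B$.
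\end{proof}

For a bounded open convex set $W\subset M_\bR$ and $0<\theta<2\pi$, let $\cH(W,\theta)$ be the Banach space of holomorphic functions on $W+iM_\bR$ with
$$\|f\|_{W,\theta}:=\sup|f(x+iy)|e^{-\theta\|y\|}<\infty .$$

\begin{prop}\label{act}
Let $p=e^{m_0}\mu$, with $m_0\in M$ and $\mu$ as in Lemma \ref{pw}, and suppose that $P+[0,1]m_0\subset W$. For $f\in\cH(W,\theta)$ and $x\in P$, the Borel transform $\beta(s,x)$ of $\sum_d(p^{[d]}(\partial)f)(x)$ converges near $s=0$ and continues analytically along $[0,\infty)$. It is continuous in $(s,x)$, and
\begin{equation}\label{bound}
|\beta(s,x)|\le C\|f\|_{W,\theta}\,e^{(1-\eps)s}
\end{equation}
with $C,\eps>0$ independent of $f$, $x$ and $s$. Moreover, $p(\partial)e_z=p(z)e_z$ for $z\in\Omega_B$.
\end{prop}

\begin{proof}
Lemma \ref{pw} gives $\mu^{[d]}(z)=\nu_y((i\la y,z\ra)^d)$. By Taylor's formula, the Borel transform of $\sum_d(\mu^{[d]}(\partial)f)(x)$ is
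$$g(s,x):=\nu_y\big(f(x+isy)\big).$$
This function is holomorphic near $[0,\infty)\times(W+iM_\bR)$. The distribution $\nu$ is bounded by finitely many derivatives on an arbitrarily small neighborhood of $\frac1{2\pi}B$. Since $\theta<2\pi$, Cauchy's estimates show that $g$ satisfies a bound of the form \eqref{bound}, uniformly for $x$ in a compact subset of $W+iM_\bR$.

We claim that
\begin{equation}\label{conv}
\beta(s,x)=g(s,x)+\int_0^s\frac1{2\pi i}\oint e^{(s-s')/t}\,g(s',x+tm_0)\,\frac{dt}{t^2}\,ds' .
\end{equation}
The inner integral is over the boundary of any closed disc which has $0$ in its interior and on which $x+tm_0\in W+iM_\bR$. Indeed, the right side, viewed as an operation on the series $g(s',x+tm_0)$, sends $t^js'^{\,d}/d!$ to $s^{j+d}/(j+d)!$. The coefficient of $t^js'^{\,d}/d!$ in that series is $(\partial_{m_0}^j\mu^{[d]}(\partial)f)(x)/j!$. This proves \eqref{conv} for small $s$, and the right side provides the continuation.

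Take the disc $|t-\frac12|\le\frac12+\delta$. It is admissible for small $\delta>0$, as $P+[0,1]m_0\subset W$. On its boundary $\Re(1/t)$ is bounded by a constant less than $1$. So \eqref{bound} follows from the bound for $g$, after decreasing $\eps$.

For $f=e_z$ we have $\beta(s,x)=e_z(x)\sum_dp^{[d]}(z)s^d/d!$. By \eqref{bound}, the integral $\int_0^\infty e^{-s}\beta(s,x)\,ds$ converges locally uniformly for $z\in\Omega_B$, so it is holomorphic there. For small $z$ it equals $p(z)e_z(x)$, by termwise integration. As $\Omega_B$ is connected, the last claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf}
Let $f\in\cH_B(P+K)$. Choose bounded open convex sets with $P+K\subset W'\Subset W$, and numbers $0<\theta<\theta'<2\pi$, such that $f\in\cH(W,\theta)$. Each symbol \eqref{pdef} is a finite sum of functions $e^{m_0}\mu$ with $m_0\in K$. By Proposition \ref{act}, all the Borel sums in \eqref{new} exist, and the difference $\Lambda$ of the two sides is a continuous linear form on $\cH(W',\theta')$. By the same proposition and \eqref{expo}, $\Lambda(e_\xi)=0$ for all $\xi\in N_\bR$.

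In coordinates $m=(m_1,\dots,m_n)$, put $f_\eps(m):=f(m)\exp(\eps\sum m_j^2)$ for $\eps>0$. Then $f_\eps\to f$ in $\cH(W',\theta')$ as $\eps\to0$, and $f_\eps(x+iy)$ has Gaussian decay in $y$, uniformly for $x\in W$. By Cauchy's theorem,
$$F_\eps(\xi):=(2\pi)^{-n}\int_{M_\bR}f_\eps(x+iy)\,e^{-\la x+iy,\xi\ra}dy$$
does not depend on $x\in W$. Hence $|F_\eps(\xi)|\le C\inf_{x\in W}e^{-\la x,\xi\ra}$. Since $W'\Subset W$, we get $|F_\eps(\xi)|\cdot\|e_\xi\|_{W',\theta'}\le Ce^{-\delta|\xi|}$ for some $\delta>0$. Fourier inversion now gives
$$f_\eps=\int_{N_\bR}F_\eps(\xi)\,e_\xi\,d\xi,$$
where the integral converges absolutely in $\cH(W',\theta')$. So $\Lambda(f_\eps)=0$, and therefore $\Lambda(f)=0$. This proves \eqref{new}.

Part (a) follows from \eqref{pdef} and Proposition \ref{disc}, and part (c) from Example \ref{forms}. For (b), let $\cE(\cF)\subset B$. If $\sig$ is inactive, then $\psi_\tau=0$ for all $\tau\preceq\sig$, so all $p_{\sig,a}$ vanish. If $\sig$ is active, the primitive edge vectors $u$ of the corresponding face lie in $B$ and span $\sig^\perp$. For $a\in\cA_\sig$ the integers $\la u,a\ra$ have absolute value less than $1$, so $a=0$. Finally, only active $\tau$ contribute to \eqref{pdef}, and all cones of $\Sig$ containing such a $\tau$ are active. So rationality follows from Proposition \ref{mu}.\qed

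\begin{example}
Let $n=1$, $P=[0,k]$, $\cF=\cO_X$ and $B=[-\frac1{J+1},\frac1{J+1}]$, with $J\ge0$ an integer. The interval carries the frequencies $|a|\le J$, each with symbol $1$. The vertex $0$ has the symbol
$$\frac1{1-e^z}+\sum_{|a|\le J}\frac1{z-2\pi ia},$$
and the symbol of the other vertex is obtained by $z\mapsto-z$. For $J=0$ the displayed symbol is $\frac12-2\int_0^\infty\sin(yz)(e^{2\pi y}-1)^{-1}dy$, and \eqref{new} is the Abel-Plana formula.\qed
\end{example}

\begin{example}
The octahedron $P$ with vertices $\pm e_1,\pm e_2,\pm e_3$ is not simple. The convex hull $B$ of its edge vectors $\pm e_j\pm e_l$ ($j\ne l$) is the unit ball of the norm $\|y\|=\max(\max_j|y_j|,\frac12\sum_j|y_j|)$. For $\cF=\cO_X$, formula \eqref{old} thus holds for every $f$ which satisfies \eqref{growth}, with this norm, on the tube over a neighborhood of $P$.\qed
\end{example}

\section{The range of validity}\label{sharp}

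In Subsection \ref{gf} we find the polar set of the generating function of the Euler-Maclaurin series. Theorem \ref{range} is deduced from this in Subsection \ref{pfrange}, and Theorem \ref{nogo} is proved in Subsection \ref{pfnogo}.

\subsection{The generating function of the Euler-Maclaurin series}\label{gf}
Consider the meromorphic function on $\bC\times N_\bC$ given by
$$G(t,z):=t^n\sum_{v\in P}e^{\la v,z\ra}S_{\sig_v}(\cF)(tz).$$
Let $B\supset\cE(\cF)$. The identities $\Delta_{\sig_v,0}=0$, the homogeneity of the $I_{\sig_v}^\kappa$, and \eqref{locE} give
\begin{equation}\label{G}
G(t,z)=\sum_{E\preceq P}t^{\codim E}p_E(tz)\int_Ee^{\la m,z\ra}dm\qquad\text{for }tz\in\Omega_B .
\end{equation}
So $G$ is holomorphic near $\{0\}\times N_\bC$, and there $G(t,z)=\sum_d\EM_d(e_z)t^d$.

\begin{rem}\label{intrinsic}
A compactly supported distribution is determined by its values on exponentials. Hence $\EM_d$ depends only on $P$ and $[\cF]$. Let now $P$ be simple, and let $p$ be any power series representing $\td_*^\bT([\cF])$ as in \cite{CMSS}. By \cite[Cor.7.5 and Prop.1.2]{CMSS}, the operator attached there to the degree $d$ part of $p$ sends $e_z$ to $\sum_ve^{\la v,z\ra}S_{\sig_v}(\cF)^{[d-n]}(z)$. This is $\EM_d(e_z)$.
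\end{rem}

\begin{lem}\label{poles}
The polar set of $G$ is the union of the hypersurfaces $t\la u,z\ra=2\pi ij$, with $u\in\cE(\cF)$ and $j\in\bZ\setminus\{0\}$.
\end{lem}

\begin{proof}
By Lemma \ref{res} and periodicity, inactive edges give no poles. So the polar set is a union of some of the listed hypersurfaces and some of the hyperplanes $t=0$ and $\la u,z\ra=0$. These hyperplanes contain the point $(0,0)$, where $G$ is holomorphic, so they do not occur.

For $t\ne0$ use the coordinates $t$ and $w=tz$. A listed hypersurface becomes $\bC^*\times H$, with $H=\{\la u,w\ra=2\pi ij\}$. The residue of $G$ along it is
$$t^n\sum_ve^{\la v,w\ra/t}\,r_v(w),$$
where $r_v$ is the residue of $S_{\sig_v}(\cF)$ along $H$. By \eqref{reseq}, $r_v\ne0$ if $v$ is an endpoint of an active edge parallel to $u$. Since $0\notin H$, no non-zero linear form vanishes on $H$. So the numbers $\la v,w\ra$ are distinct for generic $w\in H$, and the functions $t\mapsto e^{\la v,w\ra/t}$ are linearly independent. The residue is therefore non-zero.
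\end{proof}

\subsection{Proof of Theorem \ref{range}}\label{pfrange}
Fix $z_0\in N_\bC$. For a polynomial $q$ put
$$G_q(t):=\big(q(\partial_z)G\big)(t,z_0).$$
Its Taylor series at $t=0$ is $\sum_d\EM_d(qe_{z_0})t^d$. By Lemma \ref{poles}, $G_q$ is meromorphic on $\bC$, with poles in the discrete set
$$T:=\{2\pi ij/\la u,z_0\ra\mid u\in\cE(\cF),\ \la u,z_0\ra\ne0,\ j\in\bZ\setminus\{0\}\}.$$

{\it Sufficiency.} Let $B$ be the convex hull of $\cE(\cF)$ and a sufficiently small rational cube centered at $0$. Under the condition in (a), $tz_0\in\Omega_B$ for $|t|\le1$. By \eqref{G}, $G_q$ is holomorphic near the closed unit disc. So the series converges to $G_q(1)$, which is the required sum by \eqref{locF}.

Under the condition in (b), $z_0\in\Omega_B$, and so $f=qe_{z_0}$ lies in $\cH_B(P+K)$. For any $f$ in this space, let $\beta_E(s,x)$ be the Borel transform of $\sum_d(p_E^{[d]}(\partial)f)(x)$, and put $(\mathcal Jg)(s):=\int_0^sg$. The Borel transform of the Euler-Maclaurin series is
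\begin{equation}\label{betaf}
\beta_f=\sum_{E\preceq P}\mathcal J^{\codim E}\int_E\beta_E(\cdot,x)\,dx .
\end{equation}
By Fubini's theorem, $\mathcal J$ preserves both integrability against $e^{-s}ds$ and the value of the integral. So the claim follows from \eqref{bound} and Theorem \ref{main}(b).

{\it Necessity.} We first show that each $t_0\in T$ is a pole of some $G_q$. Suppose not, and take a small circle about $t_0$. For $l\ge0$, the integral $\oint G(t,z)(t-t_0)^l\,dt$ is holomorphic for $z$ near $z_0$, and all its derivatives vanish at $z_0$. So it vanishes identically. The Laurent expansion of $G$ in $t-t_0$ near the circle then has no negative terms, and $G$ is holomorphic at $(t_0,z_0)$. This contradicts Lemma \ref{poles}.

If $\sum_d\EM_d(qe_{z_0})$ converges, its terms tend to zero. Then $G_q$ is holomorphic for $|t|<1$, and $G_q(t)=o(1/(1-|t|))$ as $|t|\to1$. So $G_q$ has no pole with $|t|\le1$. If this holds for all $q$, then $T$ misses the closed unit disc. That is the condition in (a).

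If the series is Borel summable, then $\int_0^\infty e^{-ws}\beta_f(s)\,ds$, with $f=qe_{z_0}$, is bounded and holomorphic for $\Re w>1$. For large real $w$ it equals $w^{-1}G_q(1/w)$. So $G_q$ has no pole with $\Re(1/t)\ge1$. If this holds for all $q$, then $\Re(\la u,z_0\ra/2\pi i)<1$ for all $u\in\cE(\cF)=-\cE(\cF)$. That is the condition in (b).\qed

\subsection{Proof of Theorem \ref{nogo}}\label{pfnogo}
Suppose that such a family exists. Choose a basis $e_1,\dots,e_n$ of $M$, and put $z_l=\la e_l,z\ra$. For $j\in\bZ$, let $P_j$ be the parallelepiped spanned by $e_1,\ je_1+e_2,\ e_3,\dots,e_n$. The normal fans of all the $P_j$ contain the zero cone and the ray $\rho=\bR_{\ge0}e_2^*$. Let $\mu$ be $\mu_0$ or $\mu_\rho$, and put
$$g_d(x):=\mu^{[d]}(1,x,0,\dots,0).$$
This is a polynomial of degree at most $d$, whose coefficient of $x^d$ is $\alpha_d:=\mu^{[d]}(0,1,0,\dots,0)$.

Given $x\in\bR$, choose $j$ with $|j+x|\le1$. By (ii) for $P_j$, the function $t\mapsto\mu(t,tx,0,\dots,0)$ is holomorphic for $|t|<c$. Hence
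$$\limsup_{d\to\infty}|g_d(x)|^{1/d}\le1/c\qquad\text{for all }x\in\bR .$$
Let $R>0$. The polynomial $w^dg_d\big(\frac R2(w+w^{-1})\big)$ has constant term $\alpha_d(R/2)^d$. So Jensen's inequality gives
$$\frac1d\log|\alpha_d|+\log\frac R2\le\frac1{2\pi}\int_0^{2\pi}\frac1d\log|g_d(R\cos\phi)|\,d\phi .$$
The integrands are uniformly bounded above, because $\mu$ is holomorphic near $0$. Fatou's lemma yields $\limsup|\alpha_d|^{1/d}\le2/(cR)$. Since $R$ is arbitrary, the restrictions of $\mu_0$ and $\mu_\rho$ to the line $L_\rho$ are entire.

Now apply Proposition \ref{criterion} to the dilates of $P_0$, on the polydisc of radius $c$. The equation $\Delta_{\rho,0}=0$ reads
$$\frac1{1-e^{z_2}}=\mu_\rho-\frac{\mu_0}{z_2}\qquad\text{on }L_\rho\text{ near }0 .$$
The left side has a pole at $z_2=2\pi i$, and the right side does not. This is a contradiction.\qed

\section{Riemann sums of analytic functions}\label{last}

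In this section we prove Theorem \ref{riemann}. We estimate the error on all exponentials, and then transfer the estimate by duality. The transfer uses the P\'olya-Ehrenpreis-Martineau theorem \cite[Thm.4.5.3]{H2}, in the following form. Let $Q\subset M_\bC$ be compact and convex, and put $H_Q(z):=\max_{m\in Q}\Re\la m,z\ra$. If $g$ is entire and $g=O(e^{H_Q})$, then for every neighborhood $\omega$ of $Q$ there is $C$ such that
\begin{equation}\label{pem}
|(q(\partial_z)g)(0)|\le C\sup_\omega|q|\qquad\text{for all polynomials }q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{riemann}]
Choose $\rho'>\rho$ and $\eps>0$ so that $f$ is holomorphic on an open convex neighborhood $\omega$ of
$$Q:=P+i\rho'B+\{m\in M_\bC\mid|m|\le\eps\}.$$
Put $s_0:=2\pi\rho'$ and $\alpha:=\|\Im z\|_*/2\pi$. Then $H_Q(z)=H_P(z)+s_0\alpha+\eps|z|$.

In \eqref{conv} use a circle $|t|=\delta$, with $\delta|m_0|\le\eps/2$ for all $m_0\in K$. For $0\le s\le s_0$, formulae \eqref{conv} and \eqref{betaf} then involve $f$ only near $Q$, and their derivation for small $s$ is unchanged. So $\beta_f$ converges near $0$ and continues analytically along $[0,s_0]$. Moreover, for $k$ so large that $|m_0|\le k\eps$ on $K$,
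$$R_k(f):=\frac1{k^n}\sum_m\chi_m(kP,\cF)f\Big(\frac mk\Big)-k\int_0^{s_0}e^{-ks}\beta_f(s)\,ds$$
is a continuous linear form on the space of holomorphic functions on $\omega$. For $f=e_z$, the function $g$ in \eqref{conv} is $e_z(x)\widehat\mu(sz)$. So \eqref{pweq} gives a constant $C_0$ with
\begin{equation}\label{bez}
|\beta_{e_z}(s)|\le C\,e^{H_P(z)+\eps|z|}\,e^{(\alpha+C_0)s}\qquad(s\ge0,\ z\in N_\bC).
\end{equation}
We claim that, with $C$ independent of $k$ and $z$,
\begin{equation}\label{Rk}
|R_k(e_z)|\le C\,k\,e^{-ks_0}\,e^{H_Q(z)}.
\end{equation}

Suppose first that $\alpha+C_0+1\le k$, where we may assume $C_0\ge0$. Then $z/k\in\Omega_B$. By \eqref{locF} the Riemann sum of $e_z$ is $G(1/k,z)$. By \eqref{G}, \eqref{betaf} and the last assertion of Proposition \ref{act}, applied at $z/k$, this equals $k\int_0^\infty e^{-ks}\beta_{e_z}(s)\,ds$. So $R_k(e_z)=k\int_{s_0}^\infty e^{-ks}\beta_{e_z}(s)\,ds$, and \eqref{bez} gives \eqref{Rk}.

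Suppose next that $\alpha+C_0+1>k$. We estimate the two terms of $R_k(e_z)$ separately. By \eqref{disceq}, the function $m\mapsto\chi_m(kP,\cF)$ is bounded independently of $k$ and supported in $kP+K$. So the Riemann sum is $O(e^{H_P(z)+\eps|z|})$. By \eqref{bez}, the integral term is at most
$$Ck\,e^{H_P(z)+\eps|z|}\,e^{(\alpha+C_0+1-k)s_0}.$$
The last exponential exceeds $1$, so this expression bounds the Riemann sum as well. This proves \eqref{Rk}.

Since $\omega$ is convex, there are polynomials $q_j$ converging to $f$ locally uniformly on $\omega$. Consider the Banach space of entire functions $g$ with $\sup|g|e^{-H_Q}<\infty$. The linear forms $g\mapsto(q_j(\partial_z)g)(0)$ on it are continuous, and they are pointwise bounded by \eqref{pem}. By the Banach-Steinhaus theorem their norms are bounded. Apply them to $g(z)=R_k(e_z)$, for which $(q_j(\partial_z)g)(0)=R_k(q_j)$. Letting $j\to\infty$ and using \eqref{Rk}, we obtain $R_k(f)=O(ke^{-ks_0})$.

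Finally, $s_0>2\pi\rho$ and $k\int_{2\pi\rho}^{s_0}e^{-ks}\beta_f(s)\,ds=O(e^{-2\pi\rho k})$. The theorem follows.
\end{proof}

\end{document}
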